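\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\sg}{\varsigma}
\newcommand{\Ord}{{\mathcal O}}
\newcommand{\Err}{{\mathcal E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\jt}{\langle\tau\rangle}
\newenvironment{pf}[1]{\smallskip\noindent{\sl Proof of #1}:}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
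\numberwithin{equation}{section}

\title{A Landau--Zener formula valid in every regime\\ for avoided crossings of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a two-level system with energies $\pm V(t)$, interaction $\e$ and adiabatic parameter $h$, where $V$ has finitely many zeros, of maximal order $m$. We prove that the scattering matrix is a product of universal matrices, one for each zero, with an error $\Ord(h^{1/(m+1)})$ that is uniform in $\e>0$. For $m=1$ the error is $\Ord(h)$. These exponents are optimal, and only finitely many derivatives of $V$ are needed. The formula includes the critical regime $\e\sim h^{m/(m+1)}$ of tangential crossings, which had been left open. For analytic $V$ and small $\e$ we obtain the same accuracy relative to the exponentially small factor in the transition probability, with no relation imposed between $\e$ and $h$.
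\end{abstract}

\section{Introduction and result}

This paper is about the system
\begin{equation}\label{eq}
ih\frac{d}{dt}\psi(t)=\begin{pmatrix}V(t)&\e\\ \e&-V(t)\end{pmatrix}\psi(t),\qquad t\in\R,
\end{equation}
where $V$ is real and $\e,h>0$. Its energy levels are $\pm E(t)$, with $E=\sqrt{V^2+\e^2}$. They never meet, but at each zero of $V$ they come within $2\e$ of each other and form an {\it avoided crossing}. One wants the probability $P(\e,h)$ that a state which starts on one level ends on the other. For $V(t)=vt$ the Landau--Zener formula $P=e^{-\pi\e^2/(vh)}$ holds for all values of the parameters \cite{Ze}. In general a zero of order $m$ is governed by the ratio $\e^{1+1/m}/h$. The crossing is called {\it adiabatic}, {\it critical} or {\it non-adiabatic} according as this ratio is large, of order one or small.

For one simple zero, the critical regime is due to Hagedorn \cite{Ha}. The exponentially small asymptotics for analytic Hamiltonians, with a relative error $\Ord(h)$ uniform in $\e$, are due to Joye \cite{Jo}. See also \cite{CLP,Ro}. Several crossings interfere with each other \cite{JMP}. For smooth systems with transversal crossings, Colin de Verdi\`ere \cite{Co} described the scattering matrix modulo $\Ord(h^\infty)$, uniformly in the small gap, in terms of the symbols of a microlocal normal form. Watanabe and Zerzeri \cite{WZ} gave explicit formulas for analytic $V$ with simple zeros. Their main theorem concerns the regime $\mu=\e^2/h\to0$ and has a remainder $\Ord(\mu^{3/2}+\sqrt h\,\mu)$. Their second theorem concerns $\mu\to\infty$ and has a relative error $\Ord(h/\e^2)$.

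Zeros of higher order were studied by Watanabe \cite{Wa} in the adiabatic regime and by Higuchi \cite{Hi} in the non-adiabatic one. The closest work to ours is that of Higuchi and Watanabe \cite{HW}. They found the leading behavior of $P$ for several such zeros when all are non-adiabatic and, for analytic $V$, when each is either adiabatic or non-adiabatic. They point out that the critical regime has not been treated for $m\ge2$.

We prove a formula that needs no division into regimes. Our assumptions are the following.

\begin{enumerate}
\item[\bf(A1)] $V\in C^2(\R;\R)$, the derivatives $V'$ and $V''$ are integrable, and the limits $V(\pm\infty)$ are not zero.
\item[\bf(A2)] $V$ has finitely many zeros $t_1>\dots>t_n$, $n\ge1$. Near $t_k$ it is of class $C^{m_k+3}$ and vanishes exactly to the order $m_k\ge1$.
\end{enumerate}
We write $V^{(m_k)}(t_k)/m_k!=\sg_kv_k$ with $\sg_k=\pm1$ and $v_k>0$, and we set $m_*=\max_km_k$.

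Define $\theta(t)\in(0,\pi)$ by $\cot\theta=V/\e$, and let $\Phi(t)=\int_0^tE$. The substitution
$$
\psi=c_1e^{-i\Phi/h}\begin{pmatrix}\cos\frac\theta2\\ \sin\frac\theta2\end{pmatrix}
+c_2e^{i\Phi/h}\begin{pmatrix}-\sin\frac\theta2\\ \cos\frac\theta2\end{pmatrix}
$$
turns \eqref{eq} into
\begin{equation}\label{sys}
c'=\frac{\theta'}2N(w)\,c,\qquad N(w)=\begin{pmatrix}0&e^{iw}\\-e^{-iw}&0\end{pmatrix},
\end{equation}
with $w=2\Phi/h$. Since $\theta'=-\e V'/E^2$ is integrable, the limits $c(\pm\infty)$ exist.

\begin{definition}
The scattering matrix $S(\e,h)\in SU(2)$ is given by $c(+\infty)=S\,c(-\infty)$, and the transition probability is $P(\e,h)=|S_{12}|^2$.
\end{definition}

When the Jost solutions of \cite{WZ,HW} exist, their coefficients at infinity are coordinate vectors up to a phase. Hence $P$ is the quantity studied in those papers.

The model for a zero of order $m$ is $i\,d\psi/d\tau=\la\left(\begin{smallmatrix}\tau^m&1\\1&-\tau^m\end{smallmatrix}\right)\psi$, known in physics as a nonlinear crossing or superparabolic model \cite{VS,LS}. It is the system \eqref{sys} with $\theta=\vartheta$ and $w=2\la X$, where
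$$
\vartheta(\tau)=\operatorname{arccot}\tau^m,\qquad R(\tau)=\sqrt{1+\tau^{2m}},\qquad X(\tau)=\int_0^\tau R .
$$
Its scattering matrix
$$
T^{(m)}(\la)=\begin{pmatrix}\alpha^{(m)}(\la)&\beta^{(m)}(\la)\\-\overline{\beta^{(m)}(\la)}&\overline{\alpha^{(m)}(\la)}\end{pmatrix},\qquad\la>0,
$$
depends only on $m$ and $\la$. For $m=1$ one has the classical expressions
\begin{equation}\label{LZ}
\alpha^{(1)}(\la)=\frac{\sqrt{2\pi}\,z^{z-1/2}e^{-z}}{\Gamma(z)}\bigg|_{z=-i\la/2},\qquad
\beta^{(1)}(\la)=-e^{-\pi\la/2}.
\end{equation}
For $m\ge2$ the entries are, up to an explicit phase, everywhere convergent power series in $\la^{m/(m+1)}$ (Lemma \ref{model}). To the zero $t_k$ we attach
$$
\la_k=\frac{\e}{h}\Big(\frac{\e}{v_k}\Big)^{1/m_k},\qquad
\Phi_k=\begin{cases}\Phi(t_k)&(m_k\ge2),\\[2pt] \Phi(t_k)+\dfrac{V''(t_k)}{3V'(t_k)^3}\,\e^3&(m_k=1),\end{cases}
$$
and the matrix
$$
T_k=\begin{pmatrix}\alpha_k&\beta_k\\-\overline{\beta_k}&\overline{\alpha_k}\end{pmatrix},\qquad
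\alpha_k=\alpha^{(m_k)}(\la_k),\quad \beta_k=\sg_k\,\beta^{(m_k)}(\la_k)\,e^{2i\Phi_k/h}.
$$
The error will be $\Err=\Err_{m_*}$, where
\begin{equation}\label{err}
\Err_1=\frac{\e h}{\e+\sqrt h}\le h,\qquad
\Err_m=\frac{\e h}{(\e+h^{m/(m+1)})^2}\le h^{1/(m+1)}\quad(m\ge2).
\end{equation}

\begin{theorem}[All regimes]\label{main}
Assume {\rm(A1)} and {\rm(A2)}. There exist $C,h_0>0$ such that, for all $\e>0$ and $h\in(0,h_0]$,
$$
\|S(\e,h)-T_1T_2\cdots T_n\|\le C\,\Err(\e,h).
$$
In particular $|\sqrt P-\sqrt{P_0}|\le C\Err$, where $P_0=|(T_1\cdots T_n)_{12}|^2$.
\end{theorem}

For simple zeros and $\e^2\le h$ this gives the following sharper, and corrected, form of the main theorem of \cite{WZ}.

\begin{corollary}[Non-adiabatic regime]\label{cor}
Assume {\rm(A1)} and {\rm(A2)} with $m_*=1$. Uniformly for $\mu=\e^2/h\le1$ and $h\le h_0$,
$$
\pi\mu\,\bigg|\sum_{k=1}^n\frac{e^{i\Theta_k}}{\sqrt{v_k}}\bigg|^2+\Ord(\mu^2+h\mu)=
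\begin{cases}P&(n\text{ even}),\\ 1-P&(n\text{ odd}),\end{cases}
$$
where
$$
\Theta_k=\frac2h\int_0^{t_k}V(t)\,dt+\sg_k\Big(\frac\pi4+\frac{\mu}{2v_k}\log h\Big).
$$
\end{corollary}

\begin{remark}\rm\mbox{}
\begin{description}
\item[(A) Simple zeros:] For $m_*=1$ the product $T_1\cdots T_n$ is, apart from the shift in $\Phi_k$, the adiabatic-impulse approximation used in physics \cite{SAN}. In this case Theorem \ref{main} is an explicit counterpart of \cite{Co}, on the whole line and with finite regularity. The normal form of \cite{Co} does not apply when $m_*\ge2$.

\item[(B) The logarithmic phase:] The term $\mu\log h$ cannot be dropped. Take $n=2$, $v_1=v_2=1$, $\sg_1=1$, and let $h\to0$ with $\frac2h\int_{t_2}^{t_1}V+\frac\pi2\in2\pi\Z$. Then $P/\mu\to0$ if $\mu=\pi/|\log h|$, whereas $P/\mu\to4\pi$ if $\mu=2\pi/|\log h|$. So no coefficient of $\mu$ independent of $\e$ is valid in the whole range stated in the arXiv version of \cite[Theorem 1.2]{WZ}. The corresponding remark in \cite{HW} does assume that $\mu|\log h|$ is small. The sign of our $\pi/4$ agrees with \cite{HW} and is opposite to that of \cite{WZ}.

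\item[(C) Decay at infinity:] The condition $V''\in L^1$ is not imposed in \cite{HW}. Without it, our proof gives an additional error $\Ord(\e)$, because $\int|\theta'|=\Ord(\e)$ outside a compact set. This is $\Ord(\Err)$ if $m_*\ge2$ and $\e^2\le h$.
\end{description}
\end{remark}

When all crossings are adiabatic, $P_0$ is exponentially small, and Theorem \ref{main} may give only an upper bound for $P$. To go further we need analyticity.

\begin{enumerate}
\item[\bf(A3)] $V$ is holomorphic in a strip around $\R$, and there $V(t)=V(\pm\infty)+\Ord(|t|^{-1-\epsilon})$ as $\re t\to\pm\infty$, for some $\epsilon>0$.
\end{enumerate}

The turning points of the model that are closest to $\R$ in the upper half-plane, and their actions, are
$$
\omega_\pm=\pm e^{\pm i\pi/(2m)},\qquad X_\pm=X(\omega_\pm)=b\,\omega_\pm,\qquad b=\int_0^1\sqrt{1-x^{2m}}\,dx .
$$
For $m=1$ they coincide, and $X_\pm=i\pi/4$. Take $m=m_k$. For small $\e$, let $\zeta_k^\pm=t_k+(\e/v_k)^{1/m}(\omega_\pm+o(1))$ be the corresponding zeros of $V^2+\e^2$, and continue $\Phi$ along the segments $[t_k,\zeta_k^\pm]$. We define complex numbers $\la_k^*$ and $\Phi_k^*$ by
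\begin{equation}\label{match}
\Phi(\zeta_k^\pm)=\Phi_k^*+h\la_k^*X_\pm,
\end{equation}
with the convention $\la_k^*=\la_k$ if $m_k=1$. Then $\la_k^*/\la_k\to1$ as $\e\to0$. Since $\beta^{(m)}$ extends holomorphically to a sector around $\R_+$, we can set
$$
\beta_k^*=\sg_k\,\beta^{(m_k)}(\la_k^*)\,e^{2i\Phi_k^*/h},\qquad \sigma=\min_{k,\pm}\im\Phi(\zeta_k^\pm)>0 .
$$
For a simple zero, $\beta_k^*=-\sg_ke^{2i\Phi(\zeta_k^+)/h}$. Let $T_k^*$ be the matrix $T_k$ with $\beta_k$ replaced by $\beta_k^*$.

\begin{theorem}[All regimes, exponential accuracy]\label{anal}
Assume {\rm(A1)}, {\rm(A2)} and {\rm(A3)}. There exist $C,\e_0,h_0>0$ such that, for all $\e\in(0,\e_0]$ and $h\in(0,h_0]$,
$$
|S_{12}|\le Ce^{-2\sigma/h},\qquad |S_{12}-(T_1^*\cdots T_n^*)_{12}|\le C\,\Err\,e^{-2\sigma/h}.
$$
Consequently $P=|(T_1^*\cdots T_n^*)_{12}|^2+\Ord(\Err\,e^{-4\sigma/h})$.
\end{theorem}

By \eqref{LZ} and \eqref{large} below, $e^{-4\sigma/h}$ is the natural size of $P$ in the adiabatic regime, although interference can make the main term vanish. Relative to this size, the error $\Ord(h/\e^2)$ of \cite[Theorem 1.4]{WZ} becomes $\Ord(h)$, which was known for a single crossing \cite{Jo}. For zeros of order $m\ge2$, the relative error $\Ord(h/\e^{1+1/m})$ of the adiabatic terms in \cite{HW} becomes $\Ord(h/\e)$.

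The powers of $h$ in \eqref{err} cannot be improved, even for the probability.

\begin{proposition}[Optimality]\label{opt}
Let $e_1=1$ and $e_m=1/(m+1)$ for $m\ge2$. For every $m\ge1$ there is a function $V$ satisfying {\rm(A1)}--{\rm(A3)}, with $m_*=m$, such that
$$
\limsup_{h\to0}\ h^{-e_m}\sup_{\e>0}|P(\e,h)-P_0(\e,h)|>0 .
$$
\end{proposition}

\begin{remark}[Bohr--Sommerfeld rule]\rm
Let $V$ in Theorem \ref{anal} be even, with two simple zeros. Then $\overline{c(-t)}$ solves \eqref{sys} whenever $c(t)$ does, so $S$ is symmetric and $S_{12}\in i\R$. Also $\Phi(\zeta_2^+)=-\overline{\Phi(\zeta_1^+)}$ and $\Err\le Ch|\alpha_1|$. Hence
$$
S_{12}=-2i\sg_1|\alpha_1|\,e^{-2\sigma/h}\big(\sin\chi+\Ord(h)\big),\qquad \chi=\tfrac2h\re\Phi(\zeta_1^+)-\arg\alpha_1,
$$
with a real and continuous remainder. By the intermediate value theorem, as $h$ varies, $P$ vanishes {\it exactly} at values for which $\chi\in\pi\Z+\Ord(h)$. The quantization rule of \cite{WZ,HW}, which describes the zeros of a leading coefficient, thus extends to true zeros of $P$ in every regime.
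\end{remark}

\noindent{\it Outline of the proof.} Near $t_k$ we choose a variable in which $V$ is a monomial. The system then has the same angle $\theta$ as the model, and only the phase $w$ differs. We interpolate linearly between the two phases and compensate by a flow in the time variable, as in Moser's path method \cite{Mo}. The derivative of the propagator along this deformation is a single oscillatory integral, which an integration by parts bounds in all regimes. In the analytic case we repeat the argument on a level line of $\im\Phi$ that passes just below the lowest turning point. Condition \eqref{match} is the matching of actions familiar from the method of comparison equations \cite{MG}. It makes the flow holomorphic at the turning points.

\smallskip
Section \ref{pre} sets up the deformation. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{smooth}, and Theorem \ref{anal} and Proposition \ref{opt} in Section \ref{complex}. The two appendices contain the facts about the model that we use.

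\section{Preliminaries}\label{pre}

Constants depend only on $V$ unless we say otherwise. We write $A\asymp B$ if $A/B$ is bounded above and below by positive constants, and $\jt=(1+|\tau|^2)^{1/2}$. We always take $h\le1$.

\subsection{\sl Propagators along level paths}

Let $U_\gamma[\theta,w]$ be the propagator of \eqref{sys} along a real or complex path $\gamma$. It is invariant under changes of variable. With $D(u)=\diag(e^{iu/2},e^{-iu/2})$, adding a constant $u$ to $w$ replaces $U$ by $D(u)UD(-u)$. We put
$$
T^{(m)}(\la,u)=D(u)T^{(m)}(\la)D(-u),\qquad \|A\|_\ell=\|D(-i\ell)AD(i\ell)\|\quad(\ell\in\R).
$$
The last conjugation multiplies $A_{12}$ by $e^\ell$ and $A_{21}$ by $e^{-\ell}$. The norm $\|\cdot\|_\ell$ is submultiplicative.

We call $\gamma$ a {\it level path of height $\ell$} if $\im w=\ell$ and $w'\neq0$ on $\gamma$. On such a path $N$ and $\dot N=dN/dw$ have $\|\cdot\|_\ell$-norm one. We set
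$$
q=\frac{d\theta}{dw},\qquad Q(\gamma)=\sup_\gamma|q|+\int_\gamma\Big(\Big|\frac{dq}{dw}\Big|+|q|^2\Big)|dw| .
$$
The first lemma is the usual adiabatic estimate.

\begin{lemma}\label{adia}
Let $\gamma$ be a level path of height $\ell$. Suppose that $Q(\gamma)\le1/2$, or that $\theta$ and $w$ are real. Then the propagator $U$ along any subarc satisfies $\|U\|_\ell\le2$ and $\|U-I\|_\ell\le2Q(\gamma)$.
\end{lemma}

\begin{pf}{Lemma \ref{adia}}
Since $N=-d\dot N/dw$, an integration by parts gives
$$
U-I=\frac12\int qNU\,dw=-\frac12\big[q\dot NU\big]+\frac12\int\Big(\frac{dq}{dw}\dot N+\frac{q^2}2\dot NN\Big)U\,dw .
$$
Thus $\|U-I\|_\ell\le Q\sup\|U\|_\ell$. If $Q\le1/2$, this forces $\sup\|U\|_\ell\le2$. In the real case $U$ is unitary.
\end{pf}

For the original system and for the model we have, respectively,
\begin{equation}\label{q}
q=-\frac{\e hV'}{2E^3},\qquad q=\frac{\vartheta'}{2\la R},\quad\text{where}\quad\vartheta'=-\frac{m\tau^{m-1}}{1+\tau^{2m}} .
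\end{equation}

\subsection{\sl Rescaling near a crossing point}

Fix $k$ and write $m,v,\sg,\la$ for $m_k,v_k,\sg_k,\la_k$. The function
$$
y=(t-t_k)\Big(\frac{V(t)}{\sg v(t-t_k)^m}\Big)^{1/m}
$$
is a $C^3$ coordinate near $t_k$, holomorphic under (A3), and $V=\sg vy^m$. Put $g(y)=dt/dy$ and $a=g'(0)$. Then $g\in C^2$ and $g(0)=1$. For $m=1$ we have $a=-V''(t_k)/V'(t_k)$. Let
$$
\dl=(\e/v)^{1/m},\qquad \tau=y/\dl,\qquad\text{so that}\quad h\la=\e\dl=v\dl^{m+1}.
$$
In this variable $E=\e R(\tau)$, $d\theta=\sg\,d\vartheta$, and the phase $2\Phi/h$ becomes
\begin{equation}\label{w1}
w_1(\tau)=\frac{2\Phi(t_k)}h+2\la\int_0^\tau g(\dl x)R(x)\,dx .
\end{equation}
Conjugation by $\diag(1,-1)$ changes the sign of $N$. This accounts for the factor $\sg_k$ in $\beta_k$ and $\beta_k^*$, and we take $\sg=1$ in all local arguments.

Let $p=2$ if $m=1$, and $p=1$ if $m\ge2$. From \eqref{err} we get, for $\e\le1$,
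\begin{equation}\label{errloc}
\Err_m\asymp\dl^p\min\big(\la^{(m-p)/(m+1)},\la^{-1}\big),\qquad \e h\le C\Err_m\le C'\Err .
\end{equation}

\subsection{\sl Deformation to the model}\label{deform}

Let $w_0=u+2\kappa\la X$ be a model phase, with constants $u$ and $\kappa$ to be chosen. For $0\le s\le1$ put
$$
G=\frac{w_1-w_0}{2\la},\qquad w_s=w_0+2\la sG,\qquad g_s(\tau)=(1-s)\kappa+s\,g(\dl\tau).
$$
Then $G'=(g(\dl\tau)-\kappa)R$ and $w_s'=2\la g_sR$. Define
$$
Y_s=-\frac{G}{g_sR},\qquad
F_s=\begin{cases}\vartheta'Y_s&(m\ge2),\\ \vartheta'Y_s-a\dl/3&(m=1),\end{cases}\qquad r_s=\frac{F_s'}{w_s'},
$$
and let $\varphi_s$ be the flow given by $\partial_s\varphi_s=Y_s\circ\varphi_s$, $\varphi_0=\mathrm{id}$. Since $\partial_sw_s+w_s'Y_s=0$,
\begin{equation}\label{flow}
w_s\circ\varphi_s=w_0 .
\end{equation}
In the complex case the branches of $R$ and $w_s$ are continued along the flow lines.

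Let $\gamma_0$ be a compact level path for $w_0$, on which the flow exists up to $s=1$ and avoids the zeros of $g_sR$. By \eqref{flow}, $\gamma_s=\varphi_s(\gamma_0)$ is a level path of the same height for $w_s$. A point $\tau$ cuts $\gamma_s$ into an initial and a final arc. Let $U_-(\tau)$ and $U_+(\tau)$ be their propagators for $[\vartheta,w_s]$, and set
$$
n_1=U_+N(w_s)U_-,\qquad n_2=U_+\dot N(w_s)U_-,\qquad n_3=U_+KU_-,\qquad K=\diag(-i,i).
$$

\begin{lemma}\label{var}
We have
\begin{equation}\label{duh}
\frac{d}{ds}U_{\gamma_s}[\vartheta,w_s]=\frac12\int_{\gamma_s}F_s'\,n_1\,d\tau .
\end{equation}
The integrand can be written in the following three ways, where $\eta=\pm1$:
\begin{align}
F_s'n_1&=(F_sn_1)'-F_sw_s'n_2\label{ia}\\
&=-(r_sn_2)'+r_s'n_2+r_s\vartheta'n_3\label{ib}\\
&=-\big(r_s(n_2+i\eta n_3)\big)'+(r_s'-i\eta\vartheta'r_s)(n_2+i\eta n_3).\label{ic}
\end{align}
\end{lemma}

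\begin{pf}{Lemma \ref{var}}
By \eqref{flow}, $U_{\gamma_s}[\vartheta,w_s]=U_{\gamma_0}[\vartheta\circ\varphi_s,w_0]$. On the right only the angle depends on $s$, and $\partial_s(\vartheta\circ\varphi_s)=F_s\circ\varphi_s+\text{const}$. Duhamel's formula gives \eqref{duh}.

For any matrix function $A$ we have $(U_+AU_-)'=U_+(A'+\frac12\vartheta'[A,N])U_-$. Since $[\dot N,N]=2K$ and $[K,N]=-2\dot N$,
$$
n_1'=w_s'n_2,\qquad n_2'=-w_s'n_1+\vartheta'n_3,\qquad n_3'=-\vartheta'n_2 .
$$
The three identities follow from the product rule.
\end{pf}

\section{Proof of Theorem \ref{main}}\label{smooth}

\subsection{\sl The local transfer matrix}

We apply Subsection \ref{deform} on the real axis, with $\kappa=1$, $u=2\Phi_k/h$ and $\gamma_0=[-d/\dl,d/\dl]$.

\begin{proposition}\label{loc}
If $d>0$ is fixed small enough, then for small $\e$ and $h$ the flow exists on $\gamma_0$. The interval $\gamma_1$ contains $[-d/2\dl,d/2\dl]$ and lies in $[-2d/\dl,2d/\dl]$, and
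$$
\|U_{\gamma_1}[\vartheta,w_1]-T_k\|\le C\Err_m .
$$
\end{proposition}

\begin{pf}{Proposition \ref{loc}}
We work on $|\tau|\le2d/\dl$ with $\dl\le d$. There $g_s\asymp1$ and $|g_s^{(j)}|\le C\dl^j\le C\jt^{-j}$ for $j=1,2$. By the definition of $\Phi_k$, we have $G(0)=0$ if $m\ge2$ and $G(0)=a\dl/3$ if $m=1$. Hence
$$
|G^{(j)}|\le C\dl\jt^{m+2-j},\qquad |Y_s^{(j)}|\le C\dl\jt^{2-j}\qquad(j=0,1,2),
$$
with $C$ independent of $d$. In particular $|Y_s|\le Cd\jt$. For small $d$ this gives the existence of the flow, and the two inclusions for every $\gamma_s$.

We claim that
\begin{equation}\label{F}
|F_s^{(j)}(\tau)|\le C\dl^p\jt^{p-m-j}\qquad(j=0,1,2).
\end{equation}
For $m\ge2$ this follows from $|\vartheta^{(j+1)}|\le C\jt^{-m-1-j}$. For $m=1$ we have $(R^3)'=3\tau R$, so Taylor's formula for $g$ gives
$$
G=\frac{a\dl}3R^3+G_2,\qquad |G_2^{(j)}|\le C\dl^2\jt^{4-j}.
$$
As $\vartheta'=-R^{-2}$, we obtain
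\begin{equation}\label{F1}
F_s=\frac{a\dl}3\Big(\frac1{g_s}-1\Big)+\frac{G_2}{g_sR^3},
\end{equation}
and \eqref{F} follows in this case too. In turn \eqref{F} implies
\begin{equation}\label{r}
|r_s|\le C\frac{\dl^p}\la\jt^{p-2m-1},\qquad |r_s'|+|r_s\vartheta'|\le C\frac{\dl^p}\la\jt^{p-2m-2}.
\end{equation}
Note that $p-2m-2\le-2$, and that the matrices $n_j$ are unitary.

If $\la\ge1$, we use \eqref{ib} on all of $\gamma_s$. The integral in \eqref{duh} is then $\Ord(\dl^p/\la)$.

If $\la\le1$, put $\rho=\la^{-1/(m+1)}\ge1$. Since $\dl\rho=(h/v)^{1/(m+1)}$, we have $[-\rho,\rho]\subset\gamma_s$ for small $h$. We use \eqref{ia} on $[-\rho,\rho]$ and \eqref{ib} on the rest of $\gamma_s$. The integral is then at most
$$
C\dl^p\big(\rho^{p-m}+\la\rho^{p+1}+\la^{-1}\rho^{p-2m-1}\big)=3C\dl^p\la^{(m-p)/(m+1)} .
$$

In both cases, integration in $s$ and \eqref{errloc} give $U_{\gamma_1}[\vartheta,w_1]=U_{\gamma_0}[\vartheta,w_0]+\Ord(\Err_m)$. Finally $T_k=U_\R[\vartheta,w_0]$, and on the half-lines $|\tau|\ge d/\dl$ the model has $Q\le C\dl^{2m+1}/\la\le C\e h$. Lemma \ref{adia} shows that $U_{\gamma_0}[\vartheta,w_0]=T_k+\Ord(\e h)$.
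\end{pf}

\subsection{\sl Product of the transfer matrices}

Let $\e\le\e_0$, with $\e_0$ small. For small $d$, the $n$ intervals $\gamma_1$ of Proposition \ref{loc} are disjoint in the variable $t$. On their complement $|V|$ is bounded below, independently of $\e$ and $h$. By (A1), $V'$ is bounded and $|V'|^2+|V''|$ is integrable. So \eqref{q} gives $Q\le C\e h$ on each of the $n+1$ complementary intervals, and their propagators are $I+\Ord(\e h)$. Multiplying the $2n+1$ unitary factors and using \eqref{errloc}, we get $S=T_1\cdots T_n+\Ord(\Err)$.

Now let $\e\ge\e_0$. Using $E\ge\e$ in \eqref{q}, we find $Q(\R)\le Ch/\e^2$ for the original system. For the models, $Q(\R)\le C/\la_k\le Ch/\e$. Hence $S$ and all the $T_k$ are $I+\Ord(h/\e)$. Since $h/\e\le C\Err$ in this range, Theorem \ref{main} is proved.\hfill$\Box$

\subsection{\sl Proof of Corollary \ref{cor}}

Replacing $V$ by $-V$ preserves $P$ and changes the sign of every $\Theta_k$. We may therefore assume that $\sg_k=(-1)^{k-1}$. Put $u_k=2\Phi_k/h$. By \eqref{LZ},
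$$
T_k=A_k+(1+\Ord(\mu))B_k,\qquad A_k=\diag(\alpha_k,\overline{\alpha_k}),\quad B_k=-\sg_kN(u_k),
$$
where the factor $1+\Ord(\mu)$ is a scalar, and
$$
\alpha_k=\sqrt{\pi\la_k}\,\exp\Big(-\frac{i\pi}4-\frac{i\la_k}2\log\mu\Big)(1+\Ord(\mu)),\qquad\la_k=\frac\mu{v_k}.
$$
The unitary matrix $W_k=B_1\cdots B_k$ is diagonal for even $k$ and antidiagonal for odd $k$. So the quantity to be computed is $|(SW_n^{-1})_{12}|^2$ for either parity of $n$.

Expand $T_1\cdots T_nW_n^{-1}$. The terms with an even number of factors $A_k$ are diagonal. Those with three or more are $\Ord(\mu^{3/2})$. Up to a factor $1+\Ord(\mu)$, the remaining terms are $W_{k-1}A_kB_k^{-1}W_{k-1}^{-1}$. Now $A_kB_k^{-1}=\sg_k|\alpha_k|N(u_k+\arg\alpha_k)$, and $N(u)N(w)N(u)^{-1}=N(2u-w)$. Since $\Err\le h\sqrt\mu$, Theorem \ref{main} yields
\begin{equation}\label{born}
(SW_n^{-1})_{12}=\sum_{k=1}^n\sg_k|\alpha_k|e^{i\chi_k}+\Ord(\mu^{3/2}+h\sqrt\mu),
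\end{equation}
where $\chi_k=u_1+\sum_{j<k}\sg_j(u_j-u_{j+1})+\sg_k\arg\alpha_k$.

Away from the zeros, $E-|V|=\Ord(\e^2)$. On each side of $t_j$, its integral is
$$
\int_0^d g(\pm y)\Big(\sqrt{v_j^2y^2+\e^2}-v_jy\Big)dy=\frac{\e^2}{2v_j}\log\frac1\e+\Ord(\e^2).
$$
The sign of $V$ on $(t_{j+1},t_j)$ is $-\sg_j$. Therefore
$$
\sg_j(u_j-u_{j+1})=\frac2h\int_{t_j}^{t_{j+1}}V+(\sg_j\la_j-\sg_{j+1}\la_{j+1})\log\frac1\e+\Ord(\mu).
$$
The sum over $j<k$ telescopes, and $\log\frac1\e+\frac12\log\mu=-\frac12\log h$. Also $\sg_ke^{-i\sg_k\pi/4}=-ie^{i\sg_k\pi/4}$. Hence $\sg_ke^{i\chi_k}=e^{i\Theta_k}(1+\Ord(\mu))$, up to a unimodular factor independent of $k$. Taking the squared modulus of \eqref{born} finishes the proof.\hfill$\Box$

\section{Proof of Theorem \ref{anal}}\label{complex}

We now apply Subsection \ref{deform} with $\kappa=\la_k^*/\la_k$ and $u=u_k^*:=2\Phi_k^*/h$. By \eqref{match},
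\begin{equation}\label{G0}
G(\omega_\pm)=0 .
\end{equation}
Let $\widehat T_k$ be $T^{(m_k)}(\la_k^*,u_k^*)$, conjugated by $\diag(1,\sg_k)$. Its $(1,2)$ entry is $\beta_k^*$.

\subsection{\sl The complex parameters}

From \eqref{w1} we get, with $b_1=\int_0^1x\sqrt{1-x^{2m}}\,dx$,
$$
\frac{\Phi(\zeta_k^\pm)-\Phi(t_k)}{h\la}=b\,\omega_\pm+a\dl\,b_1\omega_\pm^2+\Ord(\dl^2).
$$
For $m\ge2$, the identity $\omega_\pm^2=1+2i\omega_\pm\sin\frac\pi{2m}$ gives
\begin{equation}\label{par}
\kappa=1+2ia\dl\,\frac{b_1}b\sin\frac\pi{2m}+\Ord(\dl^2),\qquad
\frac{\Phi_k^*-\Phi_k}{h\la}=a\dl\,b_1+\Ord(\dl^2).
\end{equation}
For $m=1$ we have $b_1\omega_\pm^2=-1/3$, and so $\Phi_k^*-\Phi_k=\Ord(h\la\dl^2)$. In both cases $\la_k^*-\la_k$ and $u_k^*-2\Phi_k/h$ are $\Ord(\dl^p\la)$. We deduce that
\begin{equation}\label{close}
\|\widehat T_k-T_k\|+\|T_k^*-T_k\|\le C\Err .
\end{equation}
Indeed, it suffices to bound the first term, and we may conjugate it by the unitary matrix $D(-2\Phi_k/h)$. For $\la\ge1$, Lemma \ref{model}(i) and Cauchy's inequalities give the bound $C\dl^p/\la$. For $\la\le1$, the change of $u$ costs $\Ord(\dl^p\la)$. The change of $\la$, which occurs only if $m\ge2$, costs $\Ord(\dl\la^{m/(m+1)})$ by Lemma \ref{model}(iii). All these are $\Ord(\Err)$ by \eqref{errloc}.

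Let $L$ be a large constant, to be fixed below. If $2\sigma\le Lh$, Theorem \ref{anal} follows from Theorem \ref{main} and \eqref{close}. From now on we assume that
$$
\ell:=2\sigma/h-L>0 .
$$
Since $\sigma\le Ch\la_k$, we then have $\la_k\ge1$ for every $k$ if $L$ is large.

\subsection{\sl The flow in the complex domain}

We use the sets $\Omega,\Lambda,\Sigma$ and the inverse $\Psi$ of $X$ from Appendix \ref{geo}. We work in a disc $|\tau|<3d/\dl$, with $d$ small and $\dl\le d$, on which $g_s$ is holomorphic and $|g_s-1|\le1/2$.

The function $G/R$ is holomorphic in $\Omega$. It also extends across the cuts that start at $\omega=\omega_\pm$. To see this, write $R=\sqrt{\omega-\tau}\,R_1$, where $R_1$ is holomorphic and has no zero in the sector $|\arg(\tau/\omega)|<\pi/m$. By \eqref{G0},
$$
\frac{G(\tau)}{R(\tau)}=\frac{\tau-\omega}{R_1(\tau)}\int_0^1\sqrt x\,\big[(g(\dl\,\cdot)-\kappa)R_1\big]\big(\omega+x(\tau-\omega)\big)\,dx .
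$$
Thus $Y_s$ is holomorphic off $\Lambda$ and vanishes at $\omega_\pm$. The poles of $\vartheta'$ are simple, so $F_s$ is also holomorphic off $\Lambda$.

Put $O_c=\{\tau:\dist(\tau,\Lambda)>c\jt\}$. By Lemma \ref{geom} we can fix $c>0$ such that $\Psi(\Sigma)\subset O_{4c}$. Both $G(0)$ and $\kappa-1$ are $\Ord(\dl)$, so integration along radii gives $|G|\le C\dl\jt^{m+2}$. For $m=1$ we have $G(0)=a\dl/3+\Ord(\dl^2)$, so \eqref{F1} holds with $|G_2|\le C\dl^2\jt^4$. It follows that
$$
|Y_s|\le C\dl\jt^2,\qquad |F_s|\le C\dl^p\jt^{p-m}
$$
in $O_c$ outside fixed small discs around $\omega_\pm$. By the maximum principle these bounds hold in the discs too. Cauchy's inequalities then give \eqref{F} on $O_{2c}\cap\{|\tau|\le2d/\dl\}$.

Since $|Y_s|\le Cd\jt$, we can fix $d$ so small that the flow lines starting in $\Psi(\Sigma)\cap\{|\tau|\le d/\dl\}$ stay in this last set. Near $\omega_\pm$ we have $|Y_s|\le C\dl|\tau-\omega_\pm|$. Hence
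\begin{equation}\label{comp}
\langle\varphi_s(\tau)\rangle\asymp\jt,\qquad |\varphi_s(\tau)-\omega_\pm|\asymp|\tau-\omega_\pm| .
\end{equation}

\subsection{\sl The local transfer matrix on a level path}

Put $\xi(w)=(w-u_k^*)/(2\la_k^*)$. The image of the strip $0\le\im w\le\ell$ under this map is a strip of slope $\Ord(\dl)$. Its lower edge passes through $\xi(2\Phi(t_k)/h)=\Ord(\dl)$. By \eqref{match} and the definition of $\sigma$, its upper edge passes below both points $X_\pm$. For small $\e$ the image therefore lies in $\Sigma$, and on it
\begin{equation}\label{Delta}
\Delta(\xi):=\min_\pm|\xi-X_\pm|\ge\frac{L}{2|\la_k^*|} .
\end{equation}
Consider the rectangle
$$
\Pi_k=\{w:\ |\re w-2\Phi(t_k)/h|\le d'/h,\ \ 0\le\im w\le\ell\}.
$$
There $|\xi|\le C(1+d'\dl^{-m-1})$. If $d'$ is fixed small and $\e$ is small, these rectangles are disjoint and $|\Psi(\xi)|\le d/\dl$ on $\Pi_k$. The function $\tau_s(w)=\varphi_s(\Psi(\xi(w)))$ is then holomorphic on $\Pi_k$, avoids the turning points, and satisfies $w_s(\tau_s(w))=w$.

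At $w=2\Phi(t_k)/h$ we have $\tau_1=\Ord(\dl)$. The map $w_1$ is injective on $|\tau|<1/2$, because $\re w_1'>0$ there. So $\tau_1=0$ at this point, and $\tau_1$ is the analytic continuation of the real inverse of $w_1$. In particular, the coefficient $q(w)$ of the original system continues holomorphically from the base of $\Pi_k$ to all of $\Pi_k$.

Let $\gamma_s$ be the image under $\tau_s$ of the upper side of $\Pi_k$.

\begin{proposition}\label{locC}
If $L$ is fixed large enough, then $\|U_{\gamma_1}[\vartheta,w_1]\|_\ell\le2$ and
$$
\|U_{\gamma_1}[\vartheta,w_1]-\widehat T_k\|_\ell\le C\Err_m .
$$
\end{proposition}

\begin{pf}{Proposition \ref{locC}}
On $\gamma_s$ we have $q=\vartheta'/(2\la g_sR)$. Lemma \ref{geom} and \eqref{comp} give
\begin{equation}\label{qD}
|q|\le C(\la\Delta)^{-1},\qquad |dq/dw|\le C(\la\Delta)^{-2},
\end{equation}
with $C$ independent of $L$. By \eqref{Delta}, $Q(\gamma_s)\le C/L$. We fix $L$ so that this is at most $1/2$. By Lemma \ref{adia}, the propagators along all subarcs have norm at most $2$. Hence $\|n_j\|_\ell\le4$.

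We now bound the integral in \eqref{duh}, using $|d\tau|\asymp|d\xi|/|R|$. Fix small disjoint discs around the points $X_\pm$. They cut $\gamma_s$ into at most five arcs. At the ends of these arcs $r_s=\Ord(\dl^p/\la)$, so all boundary terms are $\Ord(\dl^p/\la)$.

On the arcs outside the discs, \eqref{r} holds and we use \eqref{ib}. Their contribution is $\Ord(\dl^p/\la)$, since
$$
\int\jt^{-2}|d\tau|\le C\int\langle\xi\rangle^{-(m+2)/(m+1)}|d\xi|\le C .
$$

Consider next the arc near $\omega=\omega_\pm$. Define $\eta=\pm1$ by $\omega^m=i\eta$, so that
\begin{equation}\label{res}
\vartheta'=\frac{i\eta}{2(\tau-\omega)}+\Ord(1).
\end{equation}
We have $r_s=(\tau-\omega)^{-1/2}f$, where $f$ is holomorphic and $\Ord(\dl^p/\la)$ in a fixed disc around $\omega$. By \eqref{res}, the terms of order $(\tau-\omega)^{-3/2}$ cancel in $r_s'-i\eta\vartheta'r_s$. Therefore
$$
|r_s'-i\eta\vartheta'r_s|\,|d\tau|\le C\frac{\dl^p}\la\,\frac{|d\xi|}{|\tau-\omega|}\le C\frac{\dl^p}\la\,\frac{|d\xi|}{\Delta^{2/3}} .
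$$
The integral of $\Delta^{-2/3}$ over a segment of bounded length is bounded. By \eqref{ic}, this arc also contributes $\Ord(\dl^p/\la)$. Integrating in $s$, we obtain
$$
\|U_{\gamma_1}[\vartheta,w_1]-U_{\gamma_0}[\vartheta,w_0]\|_\ell\le C\dl^p/\la\le C\Err_m .
$$

By Lemma \ref{model}(i), $\widehat T_k$ is the model propagator along the whole line $\im w=\ell$. On the two half-lines outside $\Pi_k$ we have $|\tau|\ge C^{-1}\dl^{-1}$, and so $Q\le C\dl^{2m+1}/\la\le C\e h$. Lemma \ref{adia} completes the proof.
\end{pf}

\subsection{\sl End of the proof}

A real $w$ outside the rectangles corresponds to a time $t$ at a fixed positive distance from the zeros of $V$. By (A3), $E$ is holomorphic and $|E|\asymp1$ in a complex neighborhood of fixed width of these times, for small $\e$. By Cauchy's inequalities, $V'$ and $V''$ are $\Ord(\langle t\rangle^{-1-\epsilon})$ there. We continue $t(w)$ in the vertical direction by solving $dt/dw=h/(2E)$. Up to the height $\ell$, the point $t$ moves by $\Ord(h\ell)=\Ord(\sigma)$, which tends to $0$ with $\e$.

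Thus $q(w)$ is holomorphic on the whole strip $0\le\im w\le\ell$ and tends to $0$ at its ends. It follows that $S$ is the propagator along the line $\im w=\ell$. By \eqref{q}, the parts of this line outside the rectangles have $Q\le C\e h$. Lemma \ref{adia} and Proposition \ref{locC} give
$$
\|S\|_\ell\le C,\qquad\|\widehat T_k\|_\ell\le C,\qquad \|S-\widehat T_1\cdots\widehat T_n\|_\ell\le C\Err .
$$
The $(1,2)$ entry of $\widehat T_k-T_k^*$ is zero, and $\ell>0$. So \eqref{close} implies $\|\widehat T_k-T_k^*\|_\ell\le C\Err$, and hence $\|S-T_1^*\cdots T_n^*\|_\ell\le C\Err$. Since $|A_{12}|\le e^Le^{-2\sigma/h}\|A\|_\ell$ for every matrix $A$, Theorem \ref{anal} follows.\hfill$\Box$

\subsection{\sl Proof of Proposition \ref{opt}}

We fix a large $\la$ and let $h\to0$, with $\e=\e(h)$ chosen so that $\la_k=\la$. The constant in Theorem \ref{anal} does not depend on $\la$. Remainders that may depend on $\la$ are written $\Ord_\la$.

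For $m=1$ take $V=\tanh t$. Then $g=(1-y^2)^{-1}$ and
$$
\sigma=\int_0^\e\frac{\sqrt{\e^2-x^2}}{1+x^2}\,dx=\frac\pi2\big(\sqrt{1+\e^2}-1\big).
$$
Theorem \ref{anal} gives $P/P_0=1+\pi\la^2h/4+\Ord(h)+\Ord_\la(h^2)$, with $P_0=e^{-\pi\la}$. For large $\la$ this proves the claim.

For $m\ge2$ take $V=(\tanh^2t-\frac14)^m$. It has two zeros of order $m$, with $v_1=v_2$. The coefficient $a$ equals $a_1=-\frac12$ at $t_1$ and $a_2=\frac12$ at $t_2$. Write $\alpha,\beta$ for $\alpha^{(m)},\beta^{(m)}$, and let $b_0=\im X_\pm$.

Maximize $|\beta|$ between two consecutive zeros of the main term in \eqref{large}. This gives arbitrarily large $\la$ at which $|\beta|$ has a local maximum and $|\beta(\la)|\ge C^{-1}e^{-2\la b_0}$. At such a point $\re(\beta'/\beta)=0$, so \eqref{par} gives
$$
\beta_k^*=\beta_k\big(1+a_k\dl Z+\Ord_\la(\dl^2)\big),\qquad \im Z=2\la b_1,
$$
where $Z$ depends only on $\la$. We have $(T_1T_2)_{12}=\beta_1\overline\alpha\,(1+e^{i\chi})$ with $e^{i\chi}=\alpha\beta_2/(\overline\alpha\beta_1)$. Hence
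$$
|(T_1^*T_2^*)_{12}|^2-P_0=4a_1\dl\,|\alpha\beta|^2\sin\chi\ \im Z+\Ord_\la(\dl^2).
$$
The phase $\chi=\text{const}-2(\Phi(t_1)-\Phi(t_2))/h$ is continuous and unbounded as $h\to0$. So $\sin\chi=1$ along some sequence $h\to0$. The error in Theorem \ref{anal} is at most $C(\dl/\la)e^{-4\la b_0}$ for small $h$, because $\Err\le h/\e=\dl/\la$. Along this sequence,
$$
|P-P_0|\ge\big(C^{-1}\la-C\la^{-1}\big)e^{-4\la b_0}\,\dl-\Ord_\la(\dl^2).
$$
Since $\dl=(\la h/v_1)^{1/(m+1)}$, the claim follows for large $\la$.\hfill$\Box$

\appendix

\section{\sl Geometry of the model phase}\label{geo}

Let $\Omega$ be the plane cut along the $2m$ rays $[1,\infty)\omega$, where $\omega^{2m}=-1$. Let $\Lambda$ be the union of those rays for which $\omega\ne\omega_\pm$. The functions $R$ and $X$ are holomorphic in $\Omega$, and $X(\omega)=b\omega$. With $b_0=\im X_\pm$ and $c_0=\frac14\sin\frac\pi{2m}$, put
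$$
\Sigma=\Big\{\xi:\ -\frac{b_0}2-c_0|\re\xi|\le\im\xi\le b_0+c_0\max\big(0,|\re\xi|-\re X_+\big)\Big\}.
$$
A line that passes below both points $X_\pm$, and has slope at most $c_0$ in absolute value, stays below the upper boundary of $\Sigma$.

\begin{lemma}\label{geom}
The inverse $\Psi$ of $X|_\R$ extends continuously to $\Sigma$. It is holomorphic with values in $\Omega$, except at $X_\pm$, where $\Psi(X_\pm)=\omega_\pm$. For $\xi\in\Sigma$ and $\tau=\Psi(\xi)$,
$$
\jt^{m+1}\asymp\langle\xi\rangle,\qquad \dist(\tau,\Lambda)\ge C^{-1}\jt .
$$
Moreover $\tau\to\omega_\pm$ if and only if $\xi\to X_\pm$, and then $|\tau-\omega_\pm|\asymp|\xi-X_\pm|^{2/3}$.
\end{lemma}

\begin{pf}{Lemma \ref{geom}}
In the variable $z=\tau^{2m}$, the function $X$ is the Schwarz--Christoffel integral $\frac1{2m}\int_0^zx^{\frac1{2m}-1}(1+x)^{1/2}dx$. So $X$ maps the sector $0<\arg\tau<\pi/(2m)$ conformally onto the region bounded by $[0,\infty)$, the segment $[0,X_+]$ and the ray $X_++i\omega_+[0,\infty)$. This region contains the sector $0<\arg\xi<\pi/(2m)$.

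By reflection in the radii, $\Psi$ extends holomorphically to the plane cut along the rays $[1,\infty)b\omega$. It maps each of the $4m$ reflected sectors into itself and is continuous at the tips of the cuts. By the choice of $c_0$, the set $\Sigma$ meets these cuts only at $X_\pm$.

Near a turning point,
\begin{equation}\label{puis}
X(\tau)-b\omega=\tfrac23(\tau-\omega)R(\tau)\big(1+\Ord(\tau-\omega)\big),
\end{equation}
which gives the last assertion. For $|\arg\tau|<\pi/(2m)$ and $\tau\to\infty$ we have $X\sim\tau^{m+1}/(m+1)$. Since $X$ is odd, this gives $\jt^{m+1}\asymp\langle\xi\rangle$. It also gives $|\arg(\pm\tau)|\le\pi/(4m)$ for large $\xi\in\Sigma$, and hence the bound on $\dist(\tau,\Lambda)$ for such $\xi$. For bounded $\xi$ that bound follows from compactness.
\end{pf}

\section{\sl The model scattering matrix}

Part (ii) of the next lemma is classical. Part (iv) is a case of the Dykhne--Davis--Pechukas formula (see \cite{JMP,Wa,VS,LS}), and our proof uses the idea from \cite{DP} of a universal equation near a turning point.

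\begin{lemma}\label{model}\mbox{}
\begin{enumerate}
\item[\rm(i)] For some $c>0$, the matrix $T^{(m)}(\la,u)$ is holomorphic for $|\arg\la|<2c$ and $u\in\C$. It is the propagator of $[\vartheta\circ\Psi,\,u+2\la\xi]$ along any line $\im(\la\xi)=\text{\rm const}$ in $\Sigma\setminus\{X_\pm\}$. For real $\la\ge1$,
$$
\|T^{(m)}(\la',u)-I\|\le C/\la\qquad\text{if }\ |\la'-\la|\le c\la,\ \ |u|\le c\la .
$$
\item[\rm(ii)] Formula \eqref{LZ} holds.
\item[\rm(iii)] Let $m\ge2$, $\nu=\la^{m/(m+1)}$ and $\phi(x)=2x^{m+1}/(m+1)$. The propagator $B(\nu)$ of $\tilde\psi'=\nu N(\phi-\pi/2)\tilde\psi$ from $-\infty$ to $+\infty$ is entire in $\nu$. With $d_m=\int_0^\infty(R-\tau^m)\,d\tau$,
$$
(\alpha^{(m)},\beta^{(m)})=\begin{cases}(e^{2i\la d_m}B_{11},\ B_{12})&(m\text{ even}),\\ (e^{2i\la d_m}B_{12},\ -B_{11})&(m\text{ odd}).\end{cases}
$$
\item[\rm(iv)] For $m\ge2$ and $\la\to+\infty$,
\begin{equation}\label{large}
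\beta^{(m)}(\la)=-e^{2i\la X_+}+(-1)^me^{2i\la X_-}+o(e^{-2\la b_0}).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{pf}{Lemma \ref{model}}
(i) Put $\tilde\vartheta=\vartheta\circ\Psi$. By Lemma \ref{geom}, $|\tilde\vartheta^{(j)}(\xi)|\le C\langle\xi\rangle^{-j-m/(m+1)}$ for $j=1,2$, in $\Sigma$ away from $X_\pm$. In the variable $w=2\la\xi\in\R$, the model has $q=\tilde\vartheta'(w/2\la)/(2\la)$. This is holomorphic in $\la$ in a small sector and integrable in $w$, locally uniformly in $\la$. So the Dyson series gives the continuation. By Cauchy's theorem, the line of integration may be translated within $\Sigma\setminus\{X_\pm\}$.

For the estimate, take the line on which $u+2\la'\xi$ is real. For small $c$ it lies in $\Sigma$, at a fixed distance from $X_\pm$, so that $Q\le C/\la$. Lemma \ref{adia} gives the bound for large $\la$. For bounded $\la$ it follows from continuity.

(ii) In the variable $x=\la^{1/(m+1)}\tau$ the model reads $i\psi'=\left(\begin{smallmatrix}x^m&\nu\\ \nu&-x^m\end{smallmatrix}\right)\psi$. For $m=1$ this gives $\psi_2''+(x^2+\la-i)\psi_2=0$ and $\psi_1=\la^{-1/2}(i\psi_2'+x\psi_2)$. As $x\to\pm\infty$,
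$$
\la X=\pm\Big(\frac{x^2}2+\frac\la2\log\frac{2|x|}{\sqrt\la}+\frac\la4\Big)+o(1).
$$
Weber's function satisfies $\mathsf D_s(z)\sim z^se^{-z^2/4}$ for $|\arg z|<3\pi/4$, and
$$
\mathsf D_s(z)\sim z^se^{-z^2/4}-\frac{\sqrt{2\pi}}{\Gamma(-s)}e^{i\pi s}z^{-s-1}e^{z^2/4}\qquad(\pi/4<\arg z<5\pi/4),
$$
see \cite[\S16.5]{WW}. These expansions may be differentiated. The first shows that
$$
\psi_2=e^{-\pi\la/8+i\la/4}(\la/2)^{-i\la/4}\,\mathsf D_{i\la/2}\big(-\sqrt2e^{-i\pi/4}x\big)
$$
corresponds to $c(-\infty)=(1,0)$. The second gives $c(+\infty)=(\alpha^{(1)},e^{-\pi\la/2})$, with $\alpha^{(1)}$ as in \eqref{LZ}.

(iii) The substitution $\psi=D(-\phi)\tilde\psi$ leads to the stated equation. It has the form \eqref{sys} with $q=\nu x^{-m}$. On the half-lines $|x|\ge M$ we have $Q\le C(|\nu|M^{-m}+|\nu|^2M^{1-m})$. By Lemma \ref{adia}, the propagators over $[-M,M]$ converge locally uniformly in $\nu\in\C$. So $B$ is entire, and its Taylor coefficients are the limits of the iterated integrals in their Dyson series.

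As $x\to\pm\infty$ we have $\la X=\phi/2\pm\la d_m+o(1)$. Hence $c=D(2\la d_m)\tilde\psi$ at $+\infty$. At $-\infty$, the angle $\vartheta$ tends to $0$ for even $m$, and then $\tilde\psi=D(2\la d_m)c$. It tends to $\pi$ for odd $m$, and then $\tilde\psi=(-e^{-i\la d_m}c_2,\ e^{i\la d_m}c_1)$. The formulas follow.

(iv) We compute $T^{(m)}(\la)$, for any $m\ge1$, along the line $\im(2\la\xi)=\ell:=2\la b_0-L$, with $L$ large and fixed. The bounds \eqref{qD} hold on this line. Put $x_\pm=2\la(\xi-X_\pm)$. The parts of the line on which both $|\re x_\pm|\ge M$ have $Q\le C/M$. On $|\re x_\pm|\le M$, \eqref{res} and \eqref{puis} show that $q\to i\eta_\pm/(3x_\pm)$ uniformly as $\la\to\infty$, where $\eta_+=1$ and $\eta_-=(-1)^{m-1}$.

Let $W^\eta$ be the propagator of \eqref{sys} with $q=i\eta/(3w)$ along $\im w=-L$. It exists by Lemma \ref{adia} and does not depend on $m$. Put $W_\pm=D(2\la X_\pm)W^{\eta_\pm}D(-2\la X_\pm)$. Letting $\la\to\infty$ and then $M\to\infty$, we obtain
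$$
\|T^{(1)}-W_+\|_\ell\to0,\qquad \|T^{(m)}-W_+W_-\|_\ell\to0\quad(m\ge2).
$$
The first relation and \eqref{LZ} identify $W^{+1}$, and conjugation by $\diag(1,-1)$ gives $W^{-1}$. The result is $W^\eta=\left(\begin{smallmatrix}1&-\eta\\0&1\end{smallmatrix}\right)$. The $(1,2)$ entry of the second relation is then \eqref{large}.
\end{pf}

\end{document}
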